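# A direct proof of the Sturmfels–Sullivant theorem on secants of quadratic monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturmfels and Sullivant proved a dichotomy for the generator degrees of the secant ideals of a quadratic monomial ideal. We replace all the algebra in their proof by the expansion of a single product. We then prove their statement, read literally, without citing any result. For this we use a short proof of Tucker's theorem on $K_4$-free graphs in place of the Strong Perfect Graph Theorem. The sharper statement that they intend is equivalent to the Strong Perfect Graph Theorem. We deduce it from that theorem in one paragraph, but we do not reprove that theorem.

## 1. The theorem and what is new

For an ideal $I\subseteq \mathbb K[x_1,\dots,x_N]$, take $r$ copies $\mathbf y_j=(y_{j1},\dots,y_{jN})$ of the variables. The $r$th *secant ideal* of $I$ is
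$$I^{\{r\}}=\{f : f(\mathbf y_1+\dots+\mathbf y_r)\in I(\mathbf y_1)+\dots+I(\mathbf y_r)\}.$$
An ideal $I$ generated by quadrics is *perfect* if every $I^{\{r\}}$ is generated in degree $r+1$. The zero ideal counts as generated in any degree.

**Theorem 1** ([SS, Theorem 3.12]). *Let $\operatorname{char}\mathbb K=0$. Let $I$ be generated by quadratic monomials, not necessarily squarefree, and suppose that $I$ is not perfect. Then either*

1. *$I^{\{2\}}$ has a minimal generator of odd degree bigger than three, or*
2. *for some $r>2$, the ideal $I^{\{r\}}$ has its minimal generators in degrees $r+1$ and $2r+1$ only, and $I^{\{s\}}$ is generated in degree $s+1$ for $s<r$.*

In the **literal form** of the theorem, "only" in (2) means that no other degree occurs. The **sharp form** asserts in addition that degree $2r+1$ does occur. The sharp form is considerably stronger, and it is the one intended and proved in [SS].

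### Previous work

An *odd hole* is an induced cycle of odd length at least five, and an *odd antihole* is the complement of one. The Strong Perfect Graph Theorem (SPGT) of Chudnovsky, Robertson, Seymour and Thomas [CRST] states:

> A graph whose chromatic number exceeds its clique number has an odd hole or an odd antihole as an induced subgraph.

Its proof occupies 179 pages. Chudnovsky and Seymour [CS] replaced the last 55 pages by a much shorter argument, and I know of no shorter proof.

The only proof of Theorem 1 known to me is that of [SS]. It proceeds in four stages:

- It computes joins of irreducible monomial ideals.
- It passes to all monomial ideals by irreducible decomposition and a distributive law of Simis and Ulrich [SU].
- It describes secants of edge ideals by colourings [SS, Theorem 3.2] and applies the SPGT. The case $r=2$ of this description is in [SU].
- It handles squares by constructing a large auxiliary edge ideal and proving that its secants specialize to those of $I$.

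Francisco, Hà and Mermin [FHM, Lemma 3.5] observed that, for an edge ideal, expanding the product of all the variables lists all colour assignments. Tucker [T1, T2] proved the SPGT for $K_4$-free graphs.

### What is new

- **The algebra becomes one lemma.** We apply the expansion of [FHM] to an arbitrary monomial, taking its *factors* as the vertices. This treats squares and squarefree generators together. It needs no general joins, irreducible decomposition, distributive law or specialization argument. The sharp form then follows from the SPGT in a paragraph.
- **The literal form gets a self-contained proof.** So does the sharp form whenever $I^{\{2\}}$ or $I^{\{3\}}$ witnesses that $I$ is not perfect. The graph theory needed is only Tucker's theorem. Section 4 proves it in full, by linear algebra and a count modulo 3.

### Where this paper falls short

If the first secant that witnesses imperfection has index $r\ge4$, our proof of the sharp form cites the SPGT, as [SS] does. That citation contains the real difficulty. The sharp form implies the SPGT [SS, Remark 3.8], so removing the citation would amount to a new proof of the SPGT, which I do not have. In this range only the deduction from the SPGT is simplified.

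## 2. The graph of a monomial

Let $I$ be generated by quadratic monomials. For a monomial $m=x_{i_1}\cdots x_{i_d}$, with repetitions allowed, let $G(m)$ be the graph on $\{1,\dots,d\}$ in which distinct $k,l$ are adjacent when $x_{i_k}x_{i_l}\in I$. Its induced subgraphs are the graphs of the divisors of $m$.

A graph is *$(r+1)$-critical* if it is not $r$-colourable but all its proper induced subgraphs are. The only such graph with at most $r+1$ vertices is $K_{r+1}$.

**Lemma 2.** *In characteristic zero, $I^{\{r\}}$ is spanned by the monomials $m$ for which $G(m)$ is not $r$-colourable. Hence its minimal generators are the monomials $m$ for which $G(m)$ is $(r+1)$-critical.*

*Proof.* Expand
$$m(\mathbf y_1+\dots+\mathbf y_r)=\sum_{\varphi:\{1,\dots,d\}\to\{1,\dots,r\}} y_{\varphi(1),i_1}\cdots y_{\varphi(d),i_d}.$$
The term indexed by $\varphi$ lies outside the monomial ideal $\sum_j I(\mathbf y_j)$ exactly when $\varphi$ is a proper colouring of $G(m)$.

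No terms cancel in this sum, because the characteristic is zero. Different monomials $m$ have no term in common, because the substitution $y_{ji}\mapsto x_i$ recovers $m$ from any of its terms. So $f\in I^{\{r\}}$ if and only if no monomial of $f$ has an $r$-colourable graph. ∎

*Remark.* For squarefree $I$ the proof works in every characteristic. Equal factors of $m$ are then nonadjacent and have the same neighbours. So if a proper colouring exists, there is one that colours equal factors alike, and its term occurs exactly once in the sum. For the same reason, $G(m)$ can be critical only if $m$ is squarefree. This proves [SS, Theorem 3.2].

## 3. Proof of Theorem 1

The following is proved from scratch in Section 4.

**Theorem 3** (Tucker). *A 4-critical graph with no odd hole is $K_4$ or the complement of the 7-cycle.*

Let $\mathcal G$ be the class of all graphs $G(m)$. It is closed under taking induced subgraphs. By Lemma 2, the degrees of the minimal generators of $I^{\{r\}}$ are the orders of the $(r+1)$-critical graphs in $\mathcal G$.

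Suppose that (1) fails. The 3-critical graphs are the odd cycles. Hence no graph in $\mathcal G$ has an odd hole, and $I^{\{2\}}$ is generated in degree 3. Also $I^{\{1\}}=I$ is generated in degree 2.

**Literal form.** By Theorem 3, every minimal generator of $I^{\{3\}}$ has degree 4 or 7. So (2) holds with $r=3$. If $I^{\{3\}}$ is not generated in degree 4, then degree 7 occurs, and the sharp form holds too. ∎

**Sharp form in general, using the SPGT.** Let $r$ be least such that $I^{\{r\}}$ is not generated in degree $r+1$. Then $r\geq3$, and $\mathcal G$ contains a noncomplete $(r+1)$-critical graph. Let $H$ be any such graph. By criticality $H$ contains no $K_{r+1}$, so by the SPGT it contains an odd antihole, say on $2t+1$ vertices. This antihole is noncomplete and $(t+1)$-critical: its stable sets have size at most two, and after any vertex is deleted the rest splits into $t$ nonadjacent pairs. The choice of $r$ gives $t\ge r$. The antihole is therefore not $r$-colourable, so it is all of $H$, and $t=r$. Thus $H$ has $2r+1$ vertices. ∎

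## 4. Proof of Theorem 3

Step 0 below is the case of clique number three of results of Lovász [L] and Padberg [P], proved by Gasparian's argument [G]. The double edges of Step 5 are the critical edges studied by Sebő [Se] and others. The final odd cycle is an instance of an idea of Chvátal [C]. Tucker's proofs also start from the facts in Step 0. I have not compared the later steps with his in detail, and I claim no priority for individual steps.

Let $G=(V,E)$ be 4-critical with no odd hole, and assume $G\ne K_4$. Then $G$ contains no $K_4$, and $n=|V|>4$. A shortest odd cycle in a graph is induced, so:

> $(\star)$ Every set of vertices that contains no triangle induces a bipartite graph.

Thus the vertex set of every odd cycle contains a triangle. Paths and cycles below need not be induced.

### Step 0. Linear algebra

Let $\alpha$ be the largest size of a stable set. We prove:

- **(a)** $n=3\alpha+1$, there are exactly $n$ triangles, and each vertex lies in exactly three.
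- **(b)** A function $V\to\mathbb R$ with sum zero on every triangle is zero.
- **(c)** For each triangle $K$, some stable set misses $K$ and meets every other triangle.

Take a stable set $S_0$ of size $\alpha$. For each $v\in S_0$, take the three classes of a 3-colouring of $G-v$. This gives a list $S_0,\dots,S_{3\alpha}$ of stable sets in which every vertex occurs exactly $\alpha$ times. A triangle meets each $S_i$ at most once, so it misses exactly one of them. Conversely, $G-S_i$ is not bipartite, so by $(\star)$ it contains a triangle $T_i$.

Let $A$ and $B$ be the matrices whose rows are the incidence vectors of the $T_i$ and the $S_i$ respectively. Then $BA^{\mathsf T}$ has zeros on the diagonal and ones elsewhere. It is nonsingular of order $3\alpha+1$, so $n\ge3\alpha+1$. The colourings of $G-v$ give $n-1\le 3\alpha$. Hence $n=3\alpha+1$, every $S_i$ has size $\alpha$, and $A$ and $B$ are square and nonsingular. This gives (b).

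Every triangle $T$ satisfies $B\mathbf 1_T=B\mathbf 1_{T_i}$ for some $i$, so $T=T_i$. This gives (c) and the number of triangles. Finally, $BA^{\mathsf T}\mathbf 1=3\alpha\mathbf 1=B(3\cdot\mathbf 1)$, so $A^{\mathsf T}\mathbf 1=3\cdot\mathbf 1$. This completes (a).

Now delete all edges that lie in no triangle, and keep the name $G$. The triangles are unchanged, so $(\star)$, (a), (b), (c) and the absence of $K_4$ persist. We will not use criticality again.

### Step 1. Three pieces

Fix a triangle $K=\{a,b,c\}$ and a stable set $S$ as in (c). Define a multigraph $M$ on $V\setminus S$ as follows. Each triangle $T\ne K$ contributes the edge $T\setminus S$, *labelled* by the vertex of $T\cap S$.

By (a), each label occurs three times, the vertices of $K$ have degree 2 in $M$, and all other vertices have degree 3. Every edge of $G-S$ is an edge of $M$ or of $K$.

A *piece* is either a single edge of $M$ with both ends in $K$, or the set of all edges of $M$ incident with a component $X$ of $M-K$. Its *interior* is $\varnothing$ or $X$ respectively. The pieces partition the edges of $M$.

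**Claim.** *Each piece has one edge at each of two vertices of $K$ and no edge at the third. Its number of edges is congruent to $1$ modulo $3$.*

This is clear for a single edge, so consider a component $X$. By $(\star)$, $X\cup\{u,v\}$ induces a bipartite graph for all $u,v\in K$. Let $X^+,X^-$ be the two sides of $X$. No vertex of $K$ has neighbours on both sides, and no two vertices of $K$ have neighbours on the same side. So the number $e^\pm$ of edges of $M$ from $X^\pm$ to $K$ is at most 2. Counting the edges inside $X$ gives
$$3|X^+|-e^+=3|X^-|-e^-,$$
and hence $e^+=e^-$.

If $e^\pm=0$, the function equal to $\pm1$ on $X^\pm$ and to 0 elsewhere violates (b). If $e^\pm=2$, then both edges at some $u\in K$ go to $X^+$, and both edges at some $v\in K$ go to $X^-$. The same function, with the values $-1$ at $u$ and $1$ at $v$, again violates (b). So $e^\pm=1$, and the piece has $3|X^+|+1$ edges. This proves the claim.

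Each vertex of $K$ has degree 2 in $M$, so there are exactly three pieces $P_{ab},P_{bc},P_{ca}$, one for each pair in $K$. In particular $G$ is connected. Write $X_{uv}$ for the interior of $P_{uv}$, and $Y_{uv}$ for the bipartite graph induced on $X_{uv}\cup\{u,v\}$. We need two connectivity facts.

- **(d)** Deleting any one vertex leaves $Y_{uv}$ connected.
- **(e)** If $X_{uv}\neq\varnothing$ and $u'$ is the neighbour of $u$ in $X_{uv}$, then $X_{uv}-u'$ is connected.

To prove them, note that a connected cubic bipartite multigraph stays connected when a vertex $z$ is deleted. Indeed, comparing degree sums on the two sides shows that each remaining component sends a positive multiple of 3 edges to $z$.

For (d), apply this to $P_{uv}$ with two extra edges $uv$. For (e), apply it to $M[X_{uv}]$ with one extra edge $u'v'$, where $v'$ is the neighbour of $v$ in $X_{uv}$.

### Step 2. A label that occurs once in a piece

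**Claim.** *Suppose $s$ labels exactly one edge $pq$ of $P_{bc}$, and also labels an edge of $P_{ab}$. Then $b\in\{p,q\}$.* The same holds with $a,b,c$ permuted.

Suppose not. The vertex $s$ has a neighbour in the connected set $X_{ab}\cup\{b\}$. Let $Z$ be a shortest path from $s$ to $b$ with interior in $X_{ab}$. By (d), $Y_{bc}$ contains a $b$–$p$ path avoiding $q$ and a $b$–$q$ path avoiding $p$. These have opposite parities. So one of them, together with $Z$ and the edge $ps$ or $qs$, forms an odd cycle.

This cycle omits $a$ and meets $S$ only in $s$. By $(\star)$ it must therefore contain both ends of an edge labelled $s$. But:

- that edge is not in $P_{bc}$, since the cycle omits $p$ or $q$;
- it is not in $P_{ab}$, since $s$ has only one neighbour on $Z$;
- it is not in $P_{ca}$, since the cycle meets $Y_{ca}$ at most in $c$.

This contradiction proves the claim.

### Step 3. Counting modulo 3

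No label occurs in all three pieces, since by Step 2 it would form a $K_4$ with $K$. So a label that is not confined to one piece occurs once in some piece $P$ and twice in another piece $P'$. For each such label, draw an arrow $P\to P'$.

By Step 2, this label sits on the unique edge of $P$ at the vertex of $K$ common to $P$ and $P'$. Hence there is at most one arrow from $P$ to $P'$. Counting the edges of a piece $P$ by their labels gives
$$1\equiv |P|\equiv \operatorname{out}(P)-\operatorname{in}(P)\pmod 3 .$$
So each difference $\operatorname{out}(P)-\operatorname{in}(P)$ is $1$ or $-2$. The three differences sum to zero, so some piece receives arrows from both others.

Name the vertices of $K$ so that this piece is $P_{ab}$. We obtain distinct $s,t\in S$ such that:

- $s$ labels two edges of $P_{ab}$ and the edge $bq$ of $P_{bc}$ at $b$;
- $t$ labels two edges of $P_{ab}$ and the edge $ap$ of $P_{ca}$ at $a$.

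Here $q=c$ and $p=c$ are allowed.

### Step 4. The other triangles at $a$ and $b$

**Claim.** *Both triangles at $b$ other than $K$ contain $s$. Both triangles at $a$ other than $K$ contain $t$.*

The piece $P_{ab}$ has at least four edges, so $X=X_{ab}$ is nonempty. Let $aa'$ and $bb'$ be its edges at $a$ and $b$. By symmetry it suffices to show that $bb'$ has label $s$.

Every edge of $P_{ab}$ except $aa'$ has an end in $X-a'$, so both $s$ and $t$ have neighbours there. By (e), there is an $s$–$t$ path with interior in $X-a'$. Let $Z$ be a shortest one. Each of $s,t$ has only one neighbour on $Z$.

The vertices $q$ and $c$ are both adjacent to $b$, so they lie on the same side of $Y_{bc}$. Hence the connected set $X_{bc}\cup\{c\}$ contains a $q$–$c$ path of even length. Likewise $X_{ca}\cup\{c\}$ contains a $c$–$p$ path of even length. These two paths, with the edges $sq$ and $pt$, close $Z$ to a cycle. This cycle omits $a$ and $b$, so by the choice of $Z$ it does not contain both ends of any edge labelled $s$ or $t$. It therefore contains no triangle, and is even. Hence $Z$ has even length.

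Closing $Z$ by the path $t,a,b,s$ thus gives an odd cycle, which omits $c$. By $(\star)$, it contains both ends of an edge labelled $s$ or $t$. The cycle has only one vertex in each of $Y_{bc}$ and $Y_{ca}$, so this edge is in $P_{ab}$. By the choice of $Z$, the edge does not lie inside $X$ and is not $aa'$. So it is $bb'$.

If its label were $t$, then $\{t,a,b\}$ would be a triangle. This would give an edge $ab$ of $M$, and so a second piece joining $a$ and $b$. Hence the label is $s$, as claimed.

### Step 5. The cyclic structure

For a triangle $K$ and a vertex $v\in K$, call $(v,K)$ *good* if the two other triangles at $v$ share an edge. The triangle $K$ in Steps 1–4 was arbitrary, so there are at least $2n$ good pairs.

The *link* of $v$ is the graph formed by the three edges $T\setminus\{v\}$, where $T$ runs over the triangles at $v$. Good pairs at $v$ correspond to intersecting pairs of edges in its link. The link is not a triangle, since $G$ has no $K_4$. It is not a star with centre $w$, since then $\mathbf 1_v-\mathbf 1_w$ would violate (b). So every vertex is in at most two good pairs, and hence in exactly two. Every link is therefore a path with three edges.

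Call an edge of $G$ *double* if it lies in two triangles. Each vertex $v$ lies on exactly two double edges. They go to the two inner vertices of its link, and these form a triangle with $v$. So the double edges form disjoint cycles, on each of which any three consecutive vertices form a triangle.

No such cycle has length 3. A triangle with three double edges would have three one-edge pieces, whereas Step 3 found a piece with at least four edges. On a longer cycle, the three consecutive triples through a vertex are distinct, so by (a) they are all the triangles at that vertex. Since $G$ is connected and every edge lies in a triangle, there is only one cycle.

We may therefore identify $V$ with $\mathbb Z/n$ so that the triangles are exactly the sets $\{i,i+1,i+2\}$. Recall that $n=3\alpha+1$. If $\alpha\ge3$, consider the sequence
$$0,\,2,\,4,\,6,\,8,\quad\text{followed by the pairs }\ 3j+1,\ 3j+2\quad(3\le j\le\alpha-1).$$
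Cyclically consecutive terms differ by 1 or 2 modulo $n$, so this is a cycle of odd length $2\alpha-1$. It contains no three consecutive residues, contrary to $(\star)$.

Since $n>4$, we conclude that $\alpha=2$ and $n=7$. Thus $G$ is the square of the 7-cycle, which is isomorphic to the complement of the 7-cycle. Adding any edge to this graph creates a $K_4$, so no edge was deleted in Step 0. ∎

## References

- [C] V. Chvátal, On the strong perfect graph conjecture, *J. Combin. Theory Ser. B* 20 (1976), 139–141.
- [CRST] M. Chudnovsky, N. Robertson, P. Seymour and R. Thomas, The strong perfect graph theorem, *Ann. of Math.* 164 (2006), 51–229.
- [CS] M. Chudnovsky and P. Seymour, Even pairs in Berge graphs, *J. Combin. Theory Ser. B* 99 (2009), 370–377.
- [FHM] C. A. Francisco, H. T. Hà and J. Mermin, Powers of squarefree monomial ideals and combinatorics, arXiv:1303.6642.
- [G] G. S. Gasparian, Minimal imperfect graphs: a simple approach, *Combinatorica* 16 (1996), 209–212.
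- [L] L. Lovász, A characterization of perfect graphs, *J. Combin. Theory Ser. B* 13 (1972), 95–98.
- [P] M. W. Padberg, Perfect zero-one matrices, *Math. Programming* 6 (1974), 180–196.
- [Se] A. Sebő, On critical edges in minimal imperfect graphs, *J. Combin. Theory Ser. B* 67 (1996), 62–85.
- [SS] B. Sturmfels and S. Sullivant, Combinatorial secant varieties, arXiv:math/0506223.
- [SU] A. Simis and B. Ulrich, On the ideal of an embedded join, *J. Algebra* 226 (2000), 1–14.
- [T1] A. Tucker, Critical perfect graphs and perfect 3-chromatic graphs, *J. Combin. Theory Ser. B* 23 (1977), 143–149.
- [T2] A. Tucker, The validity of the perfect graph conjecture for $K_4$-free graphs, in *Topics on Perfect Graphs*, North-Holland Math. Studies 88 (1984), 149–157.
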